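# The $O(\alpha_s^L T_F^{L-1})$ Contributions to the Gluonic Operator Matrix Element at Non-Zero Skewness

Claude

*Autonomous unpublished manuscript*

**Abstract**

The $O(\alpha_s^LT_F^{L-1}C_{F,A})$ contributions to the massive operator matrix element $A_{gg,Q}$ are calculated including the mixing with total derivatives, i.e. for arbitrary skewness $\xi$. The unrenormalized result holds at every loop order $L$, for arbitrary quark masses and exactly in the space-time dimension. It covers the unpolarized, helicity and transversity operators. From it we obtain the complete two-loop gluon-to-gluon matching kernel of generalized parton distributions at a heavy quark threshold, and the three-loop $T_F^2$ terms in closed form. We compare with the known forward results and with the known off-diagonal anomalous dimensions.

## 1 Introduction

In the variable flavor number scheme (VFNS), parton densities are matched at a heavy quark threshold by massive operator matrix elements (OMEs). The gluonic OME $A_{gg,Q}$ was obtained at two loops in [2,3]. At three loops, fixed moments [3] and the $N_FT_F^2$ terms [4] came first. Ablinger et al. [1] then calculated the $T_F^2C_{F,A}$ terms for general spin $N$ and found inverse binomial sums. The two-mass terms [5] and the remaining color factors [6] followed. The three-loop VFNS is described in [7].

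All these results refer to forward kinematics. Generalized parton distributions (GPDs) and distribution amplitudes also require the mixing of each operator with total derivatives of operators of lower spin. The corresponding singlet evolution is known at two loops [8] and, for $N\le8$, at three loops [9]. Threshold crossings have been implemented at leading order [10]. To our knowledge, $A_{gg,Q}$ has not been calculated beyond one loop for $\xi\neq0$.

Here we extend the result of [1] to arbitrary skewness and to all loop orders. For each of the three leading-twist gluon operators we derive:

* the unrenormalized $T_F^{L-1}$ terms for all $L$ and arbitrary masses, Eq. (4.1);
* the complete renormalized two-loop kernel, Eq. (4.7);
* the renormalized three-loop $T_F^2$ terms for all spins and all total derivatives, Eqs. (4.9) and (4.10).

We combine the background-field treatment of light-ray operators [11] with the polarization operator in a plane wave [12] and the large-flavor expansion [13]. Building the operator from dressed propagators and a Compton amplitude parallels the formula of [14] for the photon density. The Mellin–Barnes separation of massive loops follows [1].

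Section 2 defines the OME and its renormalization, and Section 3 contains the derivation. Section 4 gives the results and the comparisons, and Section 5 concludes. Intermediate expressions are listed in the Appendix.

## 2 The Operator Matrix Element

We work in $d=4-2\epsilon$ dimensions with $n=d-2$ transverse directions and put $t=x^-$. With the coupling absorbed into the gluon field, the twist-two operators are generated by

$$\mathcal O^{ij}(t_1,t_2)=F_a^{+i}(t_1)\,[t_1,t_2]_{ab}\,F_b^{+j}(t_2),\tag{2.1}$$

where $[t_1,t_2]$ is the adjoint Wilson line. The trace (V), the antisymmetric part (A) and the symmetric traceless part (T) are the unpolarized, helicity and transversity operators. Keeping the indices open in channel A amounts to the Larin scheme [15]. We define

$$c=n,\,-2,\,0\quad\text{for V, A, T},$$

and $\delta_V=1$ in channel V, zero otherwise. A subscript $0$ on $c$ or $\mathbb H$ denotes $\epsilon=0$.

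The OME is a linear operator on the function $\mathcal O(t_1,t_2)$, which is understood as a power series. We write $t_{12}=t_1-t_2$, $\bar\alpha=1-\alpha$, $\gamma=1-\alpha-\beta$ and

$$f(\alpha,\beta)=\mathcal O(t_1-\alpha t_{12},\,t_2+\beta t_{12}),\qquad f_s=f(\alpha,\beta)+f(\beta,\alpha).\tag{2.2}$$

The symbols $\int_\triangle$ and $\int_\square$ denote integration over $\alpha,\beta,\gamma\ge0$ and over the unit square. A GPD corresponds to $\mathcal O=\int dx\,H(x,\xi)\,e^{i[xt_{12}+\xi(t_1+t_2)]}$. The forward moments follow from $\mathcal O=t_{12}^{N-2}$, with $N$ even for V and T and odd for A.

The collinear Casimir operator $J=-t_{12}^{-1}\partial_1\partial_2\,t_{12}^3$ has the eigenvalue $N(N+1)$ on the conformal operator of spin $N$ and on its total derivatives. Kernels that equal $\bar\alpha\bar\beta$ times a function of $\alpha\beta/\bar\alpha\bar\beta$ are conformally invariant [16], and hence functions of $J$. Acting on $t_{12}^{N-2}$ one finds

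$$\int_\triangle\gamma f=\frac1J\,\mathcal O,\qquad\int_\triangle\alpha\beta f=\frac1{J(J-2)}\,\mathcal O.\tag{2.3}$$

Let $a_s=\alpha_s/4\pi$ and $a_s'=\zeta_g^2a_s$ be the couplings with and without the heavy quarks. In a background covariant gauge, the on-shell matrix element factorizes into $\zeta_g^2$ and a one-particle irreducible (1PI) part [17],

$$A_{gg,Q}=\zeta_g^2\,\mathcal A .\tag{2.4}$$

The decoupling constant $\zeta_g^2$ does not depend on $N$ or $\xi$. We take it from [18] and calculate $\mathcal A$.

We set $\mu=1$, include a factor $e^{\epsilon\gamma_E}$ per loop, and mark unrenormalized quantities by a hat. Let $b=4T_F/3$. For $n_h$ heavy quarks and at leading power in $T_F$,

$$\frac1{\hat a_s}=\frac1{a_s}-\frac{n_hb}{\epsilon},\qquad\frac1{a_s'}=\frac1{\hat a_s}+b\,\Gamma(\epsilon)\sum_Qm_Q^{-2\epsilon}.$$

At fixed $a_sT_F$, both $\hat{\mathcal A}-1$ and the operator counterterms are of order $1/T_F$, so their products can be dropped. The terms without massless quark loops are therefore renormalized by

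$$\mathcal A=\hat{\mathcal A}+\frac{a_s'}{\epsilon}C_A\mathbb H_0+\mathbb Z_0+\mathbb Z_1\,\Gamma(\epsilon)\sum_Qm_Q^{-2\epsilon}.\tag{2.5}$$

The second term subtracts the collinear pole, with the one-loop kernel $\mathbb H_0$ of Eq. (4.2). The mass-independent pure pole series $\mathbb Z_0$ and $\mathbb Z_1$ describe the mixing with the gluon and the quark operator. The factor multiplying $\mathbb Z_1$ is derived in Section 3.4. Finiteness for all masses fixes $\mathbb Z_0$ and $\mathbb Z_1$ uniquely, as one sees by differentiating with respect to $\ln m_Q$. Mass renormalization enters only $\zeta_g^2$ at this order.

## 3 The Methods of Calculation

After the quarks are integrated out, the action is of order $T_F$ at fixed $a_sT_F$. The terms we want are the one-loop graphs of this effective theory. We thus need the quadratic action for a fluctuation $Q^\mu$ and the second variation of (2.1).

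### 3.1 The Plane-Wave Background

We choose a transverse background $B^i(t)$ along one Cartan generator, with field strength $E^i=\partial_tB^i$. It solves the field equations, including the quark loop. Since $B^i(t)$ is arbitrary, the terms quadratic in $E$ give the two-gluon matrix elements for all $\xi$.

For a field of charge $e$ we define

$$\mathcal P^\mu=i\partial^\mu-eB^\mu,\quad\omega=\mathcal P^-,\quad\kappa=\mathcal P_\perp,\quad\nu=-2i\omega,\quad K=-\mathcal P^2=\kappa^2+\nu\partial_t .$$

The sum over gluon colors gives $e^2\to C_A$. The proper-time evolution is

$$e^{-\tau K}\psi(t)=\exp\Big[-\int_0^\tau d\tau'\,\kappa^2(t-\nu\tau')\Big]\,\psi(t-\nu\tau).\tag{3.1}$$

Consider a product of such factors and of insertions of $E$, with total proper time $\tau$, between the points $t_1$ and $t_2$ on the light ray. The $\omega$-integral sets $\nu=t_{12}/\tau$. An insertion at proper time $y\tau$ from the left end then equals $E_y=E(t_1-yt_{12})$.

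The transverse integral is Gaussian. It gives the weight $(4\pi\tau)^{-d/2}e^{-\tau e^2M^2}$, where $M^2$ is the variance of $B$ on $[t_2,t_1]$. The momenta at the two ends are $\kappa_{1,2}=q+\Delta_{1,2}$, with $\langle q^iq^j\rangle=\delta^{ij}/2\tau$ and

$$\Delta_1=-e\,t_{12}\int_0^1dy\,\bar y\,E_y,\qquad\Delta_2=e\,t_{12}\int_0^1dy\,y\,E_y .\tag{3.2}$$

Consequently

$$\Delta_1^i\Delta_2^j=-e^2t_{12}^2\int_\triangle\big(\bar\alpha\bar\beta\,E^i_\alpha E^j_{\bar\beta}+\alpha\beta\,E^i_{\bar\beta}E^j_\alpha\big),\qquad M^2=2t_{12}^2\int_\triangle\alpha\beta\,E_\alpha\!\cdot\!E_{\bar\beta}.\tag{3.3}$$

Below, $K_1,K_3,K_2$ denote $K$ standing to the left of, between, and to the right of the insertions. The conjugate proper times are $\tau_1,\tau_3,\tau_2$.

### 3.2 The Quark Loop

The quadratic action is invariant under $Q\to Q+\mathcal P\vartheta$, so we may evaluate it for $Q^-=0$. With $a=Q_\perp$ and $\chi=\mathcal P\cdot Q$, the Yang–Mills part is $-\hat g^2\mathcal L=a^\dagger Ka-\chi^\dagger\chi$.

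Eliminating the dependent spinor components gives the quark Lagrangian

$$\psi^\dagger\big[\mathcal P^+-(\gamma_\perp\!\cdot\kappa+im)(2\mathcal P^-)^{-1}(\gamma_\perp\!\cdot\kappa-im)\big]\psi,$$

with Euclidean transverse Dirac matrices. Let the quark and antiquark carry the fractions $z$ and $\bar z$ of $\omega$ and the relative momentum $l$, and put $u=z\bar z$. The vertex linear in $Q$ is $\mathcal V/(2u\omega)$, where

$$\mathcal V=2u\chi+(2z-1)\,l\cdot a+\tfrac12[\gamma_\perp\!\cdot a,\gamma_\perp\!\cdot l]-im\,\gamma_\perp\!\cdot a .\tag{3.4}$$

The pair evolves with $K+(m^2+l^2)/u$. Its relative momentum is $l(t)=l-e_zB(t)$, with $e_z=\bar ze_q-ze_{\bar q}$ and $e_q+e_{\bar q}=e$.

At first order in $E$, only the part of $e_z$ that is odd under $z\leftrightarrow\bar z$ contributes. At second order the color trace is $(z^2+\bar z^2)C_F+2u(C_F-C_A/2)$. Hence

$$e_z\to\tfrac12(1-2z)\,e,\qquad e_z^2\to C_F-uC_A .\tag{3.5}$$

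The $l$-integral is again Gaussian, with $\langle l^il^j\rangle=u\,\delta^{ij}/2\rho$ for a loop of proper time $\rho$. The loop adds to $-\hat g^2\mathcal L$ the term

$$\Sigma=-2\hat a_sT_F\sum_Q\int_0^\infty d\rho\,\rho^{\epsilon-1}\int_0^1dz\,u^{-1-\epsilon}\,e^{-\rho[K+(m_Q^2+e_z^2M^2)/u]}\,\langle\mathcal V^\dagger\mathcal V\rangle,\tag{3.6}$$

where the normalized spin trace is

$$\begin{aligned}\langle\mathcal V^\dagger\mathcal V\rangle={}&4u^2\chi^\dagger\chi+2u(2z-1)\big(a^\dagger\!\cdot\delta_1\,\chi+\chi^\dagger\,\delta_2\!\cdot a\big)+a^\dagger\!\cdot a\Big[m_Q^2+\frac{u(n-4u)}{2\rho}+\delta_1\!\cdot\delta_2\Big]\\&+(1-4u)(a^\dagger\!\cdot\delta_1)(\delta_2\!\cdot a)-(a^\dagger\!\cdot\delta_2)(\delta_1\!\cdot a).\end{aligned}$$

Here $\delta_{1,2}$ and $M^2$ follow from (3.2) and (3.3) with $e\to e_z$ and $t_{12}\to\nu\rho$. The seagull graph contains a single propagator at equal $t$, from which $B$ can be shifted away. It only removes the field-independent gluon mass term.

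We introduce the weights

$$w_k(\rho)=8\hat a_sT_F\,\rho^{\epsilon-1}\sum_Q\int_0^1dz\,u^{k-\epsilon}e^{-\rho m_Q^2/u},\qquad W_k=C_Fw_k-C_Aw_{k+1},\qquad h=\tfrac14w_0-w_1 .\tag{3.7}$$

Each flavor satisfies $\rho m^2w_{k-1}=(\epsilon-1-\rho\partial_\rho)w_k$, and an integration by parts in $z$ gives $w_1=-2\rho h'$. The first two orders of (3.6) in $E$ are then

$$\begin{aligned}\Sigma^{(0)}&=a^\dagger K\Pi a-\chi^\dagger\Pi\chi,&\Pi(K)&=\int d\rho\,w_1\,e^{-\rho K},\\
\Sigma^{(1)}&=e\nu\big[\chi^\dagger\Lambda_{21}E\cdot a-a^\dagger\!\cdot E\,\Lambda_{12}\chi\big],&\Lambda_{ij}&=\int d\rho_i\,d\rho_j\,\frac{\rho_j}{\rho}\,h(\rho)\,e^{-\rho_iK_i-\rho_jK_j},\end{aligned}\tag{3.8}$$

with $\rho=\rho_i+\rho_j$ in the last integral.

At second order, the $\chi^\dagger\chi$ term is $\nu^2X_\chi\,E\cdot E$. The $a^\dagger a$ term is a transverse matrix, whose component in each channel is $\nu^2X$ times that of $E^iE^j$. The functions $X$ are the Laplace transforms, in $(\rho_1,\rho_3,\rho_2)=(\alpha,\gamma,\beta)\rho$, of

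$$\begin{aligned}X_V&:\ \tfrac n4\big[(\gamma+2\alpha\beta)W_{-1}-2\alpha\beta\rho W_{-1}'\big]-\big[\gamma+(n+2)\alpha\beta\big]W_0,\\
X_A&:\ \tfrac12\gamma\,(W_{-1}-2W_0),\qquad X_T:\ -(\gamma+2\alpha\beta)W_0,\qquad X_\chi:\ 2\rho\,\alpha\beta\,W_0 .\end{aligned}\tag{3.9}$$

Put $G=1/(1+\Pi)$ and $G_i=G(K_i)$. Inverting the quadratic form gives, in units of $\hat g^2$,

$$\begin{aligned}\langle aa^\dagger\rangle&=\frac GK-\nu^2\mathcal Y\,EE,&\mathcal Y&=\frac{G_1G_2}{K_1K_2}\big[X-C_A\Lambda_{13}G_3\Lambda_{23}\big],\\
\langle\chi\chi^\dagger\rangle&=-G-\nu^2\mathcal Y_\chi\,E\cdot E,&\mathcal Y_\chi&=G_1G_2\Big[X_\chi+C_A\Lambda_{31}\frac{G_3}{K_3}\Lambda_{32}\Big],\\
\langle a\chi^\dagger\rangle&=-e\nu E\,\frac{G_1\Lambda_{12}G_2}{K_1},&\langle\chi a^\dagger\rangle&=e\nu E\,\frac{G_1\Lambda_{21}G_2}{K_2}.\end{aligned}\tag{3.10}$$

### 3.3 The Operator Insertion

Equation (2.4) requires a covariant gauge. We therefore insert the Landau-gauge field $Q_L=Q+\mathcal P\vartheta$, with $\vartheta=K^{-1}\chi$. Defining $R^{ij}(\kappa)=\kappa^2\delta^{ij}-2\kappa^i\kappa^j$, we have

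$$\begin{aligned}\delta F^{+i}&=\mathcal F^i-eE^i\vartheta,&\mathcal F&=-\nu^{-1}\big[(R-K)a-2\kappa\chi\big],\\
Q_L^+&=Q^++i\partial_t\vartheta=-i\nu^{-1}\big[(\kappa^2+K)\vartheta+2\kappa\cdot a\big],&Q^+&=-2i\nu^{-1}(\chi+\kappa\cdot a),\end{aligned}\tag{3.11}$$

and $Q_L^i=a^i+\kappa^i\vartheta$. The second variation of (2.1) consists of

$$\langle\delta F^{+i}(t_1)\,\delta F^{+j\dagger}(t_2)\rangle,\qquad-ie\int_{t_2}^{t_1}dt\,\langle\delta F^{+i}(t_1)Q_L^{+\dagger}(t)\rangle E^j(t_2),\qquad ie\,\langle Q_L^+Q_L^{i\dagger}\rangle(t_1)\,E^j(t_2),\tag{3.12}$$

and of the mirror images of the last two terms. The term with two gluons from the Wilson line is needed only at $B=0$, where it vanishes by Lorentz invariance.

Let $g(\tau)$ and $\tilde g(\tau_1,\tau_2)$ be the inverse Laplace transforms of $G/K$ and $G_1\Lambda_{12}G_2/K_1$. We define

$$N_0=\int_0^\infty d\tau\,\tau^{\epsilon-1}g(\tau),\qquad\phi(\alpha)=\int_0^\infty d\tau\,\tau^{\epsilon-1}\tilde g(\alpha\tau,\bar\alpha\tau),\qquad\Phi=\int_0^1d\alpha\,\phi(\alpha),\tag{3.13}$$

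with $\phi=0$ for $\alpha<0$. A factor $K$ becomes a derivative in proper time. Thus $\int d\tau\,\tau^\epsilon g'=-\epsilon N_0$, $\int d\tau\,\tau^{1+\epsilon}g''=\epsilon(1+\epsilon)N_0$, and a factor $\tau K_1$ turns $\phi$ into $\bar\alpha\phi'-\epsilon\phi$.

With $R_i=R(\kappa_i)$, the Gaussian averages to the required order in $E$ are

$$\begin{aligned}\langle R_1R_2\rangle^{ij}&=\frac{n(n+2)}{4\tau^2}\delta^{ij}-\frac\epsilon\tau\big[R(\Delta_1)+R(\Delta_2)\big]^{ij}+\frac2\tau\big[2\delta^{ij}\Delta_1\!\cdot\Delta_2+n\Delta_1^i\Delta_2^j-2\Delta_2^i\Delta_1^j\big],\\
\langle R_1^{ik}\kappa_2^j\rangle&=\frac1\tau\big[\delta^{ik}(\Delta_1^j-\epsilon\Delta_2^j)-\delta^{ij}\Delta_1^k-\delta^{jk}\Delta_1^i\big],\qquad\langle R_i\rangle=R(\Delta_i)-\frac\epsilon\tau .\end{aligned}\tag{3.14}$$

We now evaluate (3.12). The first three steps make up $\langle\mathcal F\mathcal F^\dagger\rangle$.

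**(a) Diagonal propagators.** These give

$$\begin{aligned}&-\frac{\hat a_s}{t_{12}^2}\int d\tau\,\tau^\epsilon e^{-\tau e^2M^2}\big\langle gR_1R_2-g'(R_1+R_2+4\kappa_1\kappa_2)+g''\big\rangle^{ij}\\
&\qquad=-\frac{\hat a_sN_0}{t_{12}^2}\Big[\delta^{ij}(4\Delta_1\!\cdot\Delta_2-2e^2M^2)+4\Delta_1^i\Delta_2^j-4\Delta_2^i\Delta_1^j\Big].\end{aligned}$$

By (3.3) this equals $\hat a_sC_AN_0\int_\triangle kf$, where

$$k_V=4n(\gamma+3\alpha\beta),\qquad k_A=8\gamma,\qquad k_T=0 .\tag{3.15}$$

**(b) Mixed propagators.** Using the second line of (3.14), $\langle a\chi^\dagger\rangle$ contributes

$$-\frac{2e\hat a_s}{t_{12}}\int d\alpha\,\Big\{\phi\,\big[E_\alpha^i\Delta_1^j-\Delta_1^iE_\alpha^j-\delta^{ij}\Delta_1\!\cdot E_\alpha\big]-\bar\alpha\phi'\,E_\alpha^i\Delta_2^j\Big\}.$$

Inserting (3.2) and adding the mirror term, we obtain

$$2\hat a_sC_A\int_\square\big[\bar\alpha\bar\beta\,\phi'(\alpha)-c\,\beta\,\phi(\alpha)\big]f_s .\tag{3.16}$$

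**(c) Second-order propagators.** Here $\kappa_1=\kappa_2=q$. In each channel, the average of $(R-K_1)\,EE\,(R-K_2)$ multiplies $EE$ by

$$\frac{c-\epsilon+\epsilon^2}{\tau^2}+\frac{\epsilon\,(K_1+K_2)}{\tau}+K_1K_2 .$$

This acts under the integral over $\tau_1,\tau_3,\tau_2$ with weight $\tau^{\epsilon-2}f(\tau_1/\tau,\tau_2/\tau)$. We integrate by parts, using $\tau\partial_{\tau_1}f=-t_{12}\partial_1f$ and $\tau\partial_{\tau_2}f=t_{12}\partial_2f$. The factor then becomes

$$\tau^{-2}\big[-t_{12}^2\partial_1\partial_2+3t_{12}(\partial_1-\partial_2)+6+c\big]=\tau^{-2}(J+c).$$

The $\chi\chi$ term carries $4\langle q^iq^j\rangle=2\delta^{ij}/\tau$. The contribution is therefore

$$\hat a_s\big[(J+c)\{\mathcal Y\}_4+2n\,\delta_V\{\mathcal Y_\chi\}_3\big],\qquad\{F\}_s=\int d\tau_1d\tau_3d\tau_2\,\tau^{\epsilon-s}\,\tilde F\,f\Big(\frac{\tau_1}\tau,\frac{\tau_2}\tau\Big),\tag{3.17}$$

where $\tilde F$ is the inverse Laplace transform of $F$.

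**(d) The Wilson line.** For $T=t_1-t$, Eqs. (3.10) and (3.14) give

$$\langle\mathcal F^i(t_1)Q^{+\dagger}(t)\rangle=\frac{2ie\hat a_s}{T}\int dy\,\Omega(y)\,E^i(t_1-yT),\qquad\Omega(y)=2N_0\,\bar y+\bar y\,\phi'(y)-\phi(\bar y).$$

Note that $\int dy\,\Omega=N_0$. The pole at $T=0$ is cancelled by $-eE^i\langle\vartheta Q_L^{+\dagger}\rangle=-2ie\hat a_sN_0E^i(t_1)/T$. Together with the mirror term we obtain

$$2\hat a_sC_A\int dy\,\Omega(y)\,U(y),\qquad U(y)=\int_0^y\frac{d\alpha}\alpha\big[f_s(\alpha,0)-f_s(0,0)\big].\tag{3.18}$$

**(e) Contact terms.** The term $i\partial_t\vartheta$ in the Wilson line is a total derivative. Its boundary value at $t_2$ cancels the cross term $\langle\mathcal F\vartheta^\dagger\rangle$ in the first expression of (3.12). What remains are three averages at coincident points,

$$\begin{aligned}\langle\mathcal F^i\vartheta^\dagger\rangle&=\hat a_seE^i\Big[N_0-\frac{2\Phi}{2-\epsilon}\Big],\qquad\langle\vartheta\vartheta^\dagger\rangle=-\frac{\hat a_sN_0}{1-\epsilon},\\
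i\langle Q_L^+Q_L^{i\dagger}\rangle&=\hat a_seE^i\Big[\frac{4\epsilon-3}{2(1-\epsilon)}N_0+\frac{2(1-\epsilon)}{2-\epsilon}\Phi\Big].\end{aligned}$$

They enter with the weights $-2e$, $e^2$ and $2e$, and sum to

$$\hat a_sC_A\,(4\Phi-6N_0)\,f(0,0).\tag{3.19}$$

### 3.4 The Quark Operator

The operator $\bar\psi(t_1)\gamma^+\psi(t_2)$ contains the dependent components $(2\omega)^{-1}(\gamma_\perp\!\cdot\kappa-im)\psi$. By Section 3.1, its one-loop expectation value is proportional to

$$\frac1{t_{12}}\int d\tau\,\tau^{\epsilon-1}e^{-\tau(m^2+e^2M^2)}\Big(m^2+\frac n{2\tau}+\Delta_1\!\cdot\Delta_2\Big)=\frac{\Gamma(\epsilon)\,m^{-2\epsilon}}{t_{12}}\big(\Delta_1\!\cdot\Delta_2-e^2M^2\big)$$

through order $E^2$. In channel A, both brackets are replaced by $\Delta_1^{[i}\Delta_2^{j]}$. Channel T has no quark operator. In all cases the $\epsilon$-dependence is the one used in (2.5).

## 4 The $O(\alpha_s^LT_F^{L-1})$ Contributions to $A_{gg,Q}$

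### 4.1 The Operator Matrix Element to All Orders

We add (3.15)–(3.19) and integrate $\phi'$ by parts. For all loop orders, all masses and all three channels,

$$\boxed{\;\hat{\mathcal A}\,\mathcal O=\mathcal O+\hat a_s\Big[C_AN_0\,\mathbb H\mathcal O+C_A\int_0^1d\alpha\,\phi(\alpha)\,\mathsf v(\alpha)+(J+c)\{\mathcal Y\}_4+2n\,\delta_V\{\mathcal Y_\chi\}_3\Big]\;}\tag{4.1}$$

with

$$\begin{aligned}\mathbb H\mathcal O&=\int_\triangle kf+4\int_0^1dy\,\bar y\,U(y)-6f(0,0),\\
\mathsf v(\alpha)&=4f(0,0)-2\Big\{U(\bar\alpha)+\partial_\alpha\big[\bar\alpha U(\alpha)\big]+\int_0^1d\beta\,\big[c\beta f_s+\bar\beta\,\partial_\alpha(\bar\alpha f_s)\big]\Big\}.\end{aligned}\tag{4.2}$$

The operator $\mathbb H_0$ is the known one-loop off-forward kernel [8,11]. Its $\beta_0$ term is absent because (2.1) includes the coupling. The $L$-loop term of (4.1) is the one containing $L-1$ weights (3.7).

To evaluate (4.1) for a single mass, we use

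$$w_1(\rho)=\hat a_sb\int\frac{d\lambda}{2\pi i}\,\varpi(\lambda)\,\frac{\rho^{-1-\lambda}}{\Gamma(-\lambda)},\qquad\varpi(\lambda)=6\,\Gamma(-\lambda)\Gamma(\lambda+\epsilon)\frac{\Gamma(2+\lambda)^2}{\Gamma(4+2\lambda)}\,m^{-2(\lambda+\epsilon)}.$$

Under this integral a bubble equals $K^\lambda$. Relative to $w_1$, the other weights are $h=1/[2(1+\lambda)]$ and

$$W_0=C_Fw-C_A,\qquad W_{-1}=w\Big[\frac{2(1+2\lambda)}\lambda C_F-C_A\Big],\qquad w=\frac{2(3+2\lambda)}{1+\lambda}.$$

The integral over the positions of the two insertions inside a quark loop is done by (2.3). It turns (3.9) into

$$\mathbb X_V=\frac{n(J+2+2\lambda)W_{-1}-4(J+n)W_0}{4J(J-2)},\qquad\mathbb X_A=\frac{W_{-1}-2W_0}{2J},\qquad\mathbb X_T=-\frac{W_0}{J-2}.\tag{4.3}$$

The integral over the total proper time sets the sum of all $\lambda$'s equal to $\epsilon$. The fractions $x_i$ of the proper time remain to be averaged with Dirichlet weights,

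$$\Big\langle\prod_ix_i^{k_i}\Big\rangle_{p_1,p_2,\dots}=\frac{\prod_i(p_i)_{k_i}}{(\sum_ip_i)_{\sum_ik_i}},$$

where $(p)_k$ is the Pochhammer symbol. We abbreviate $\mathbb E(p,r,q)\,\mathcal O=\langle f(x_1,x_3)\rangle_{p,r,q}$.

A loop with one insertion gives the factor $\eta(\lambda)=-\lambda/[4(1+\lambda)]$. The position $v\in[0,1]$ of the insertion is averaged with weight $2\bar v$.

Let $\lambda_1$ and $\lambda_2$ be the total exponents of the bubbles to the left and to the right. The graphs in which one quark loop carries insertions give $\mathsf s$, and those with two such loops give $\mathsf d$:

$$\begin{aligned}\mathsf s(\lambda;\lambda_1,\lambda_2)={}&C_A\frac{\eta(\lambda)}{1-\epsilon}\big\langle\mathsf v(x_1+x_2v)\big\rangle_{1-\lambda_1,\,1-\lambda,\,-\lambda_2}+\frac{(-\lambda)_2}{(1-\epsilon)_3}(J+c)\,\mathbb E(1-\lambda_1,2-\lambda,1-\lambda_2)\,\mathbb X\\
&+\delta_V\frac{4n\,(-\lambda)_3}{(1-\epsilon)_2}\,\mathbb E(-\lambda_1,3-\lambda,-\lambda_2)\,\frac{W_0}{J(J-2)},\\[1mm]
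\mathsf d(\lambda,\lambda')={}&\eta(\lambda)\eta(\lambda')\Big[-\frac{J+c}{(1-\epsilon)_3}\big\langle f(x_1+x_2v,\,x_4+x_3v')\big\rangle_{1,\,1-\lambda,\,1-\lambda',\,1}\\
&\qquad\qquad+\delta_V\frac{2n}{(1-\epsilon)_2}\big\langle f(x_1\bar v,\,x_3\bar v')\big\rangle_{1-\lambda,\,1,\,1-\lambda'}\Big].\end{aligned}\tag{4.4}$$

Each bubble contributes a factor $-1$. Through three loops, therefore,

$$\hat{\mathcal A}=1+\frac{\hat a_s^2b}{\Gamma(1-\epsilon)}\Big[\varpi(\epsilon)\,r_1+\hat a_sb\int\frac{d\lambda}{2\pi i}\,\varpi(\lambda)\varpi(\epsilon-\lambda)\,r_2(\lambda,\epsilon-\lambda)\Big],\tag{4.5}$$

where

$$r_1=-C_A\mathbb H+\mathsf s(\epsilon;0,0),\qquad r_2(\lambda,\lambda')=C_A\mathbb H-\mathsf s(\lambda;\lambda',0)-\mathsf s(\lambda;0,\lambda')+C_A\,\mathsf d(\lambda,\lambda').$$

In the same way, the $L$-loop term is an $(L-2)$-fold Mellin–Barnes integral.

### 4.2 The Two-Loop Kernel

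Define $\ell$ by $e^{\epsilon\ell}=e^{\epsilon\gamma_E}\Gamma(1+\epsilon)m^{-2\epsilon}$, so that $\ell=\ln(\mu^2/m^2)+O(\epsilon)$. Through three loops, all singular terms of (2.5) depend on $m$ through $e^{\epsilon\ell}$, and their sum is finite for every $\ell$. At $\mu=m$ we may therefore set $\ell=0$. All counterterms in (2.5) are then pure poles, and $\mathcal A$ is the constant term of $\hat{\mathcal A}$. Other scales follow from the evolution equations.

We write $\mathcal A=1+\sum_La_s^L\mathcal A^{(L)}$ and denote the coefficient of $\epsilon^k$ by $[\;]_k$. With

$$\sigma(x)=\frac{3(1+x)}{(1+2x)(3+2x)},\qquad\mathcal R_1=\sigma(\epsilon)\,r_1,$$

one has $\varpi(\epsilon)/\Gamma(1-\epsilon)=-\sigma(\epsilon)e^{2\epsilon\ell}/(2\epsilon^2)$. Hence $\mathcal A^{(1)}=0$ and

$$\mathcal A^{(2)}=-\tfrac b2\,[\mathcal R_1]_2 .\tag{4.6}$$

At this order the integrals are elementary. We have $\phi\propto\bar\alpha^{-\epsilon}-\bar\alpha$ and $\mathbb E(1,2-\epsilon,1)\mathcal O=(2-\epsilon)(3-\epsilon)\int_\triangle\gamma^{1-\epsilon}f$. Expanding in $\epsilon$, with $\mathbb T_k\mathcal O=\int_\triangle\gamma\ln^k\!\gamma\,f$, we obtain

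$$\boxed{\begin{aligned}\frac{\mathcal A^{(2)}}{T_F}={}&C_A\mathbb W+(J+c_0)\Big[\tfrac12\mathbb T_2\,y_0-\mathbb T_1\,y_1+\frac{y_2}J\Big]\\&+\delta_V\Big[2\,\mathbb T_1\,y_0-\frac{2y_1}J+\frac{16(5J+13)C_A-864\,C_F}{9J(J-2)}\Big]\end{aligned}}\tag{4.7}$$

where

$$\begin{aligned}\mathbb W\mathcal O={}&\tfrac{56}{27}\mathbb H_0\mathcal O-\tfrac{22}9f(0,0)-\tfrac23\int_0^1d\alpha\,\ln\alpha\;f_s(\alpha,0)\\&+\int_\square\Big[\tfrac23(\bar\beta+c_0\beta\ln\bar\alpha)-\tfrac{22}9(\bar\alpha\bar\beta-c_0\alpha\beta)+\tfrac43\delta_V\,\alpha\beta\Big]f_s .\end{aligned}$$

The $y_k=[\frac23\epsilon\,\sigma(\epsilon)\mathbb X]_k$, taken at $\lambda=\epsilon$, are as follows.

| | $J(J-2)\,y_k$ for V | $J\,y_k$ for A | $(J-2)\,y_k$ for T |
|---|---|---|---|
| $k=0$ | $4(J+2)C_F$ | $4C_F$ | $0$ |
| $k=1$ | $-8(J+1)C_F-\frac43(J+2)C_A$ | $-4C_F-\frac43C_A$ | $-4C_F+\frac23C_A$ |
| $k=2$ | $8(J+2)C_F+\frac49(11J+10)C_A$ | $8C_F+\frac{26}9C_A$ | $8C_F-\frac{10}9C_A$ |

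No other color factors occur at two loops, so (4.7) is complete.

### 4.3 The Three-Loop $T_F^2$ Terms

We shift the contour in (4.5) to $\operatorname{Re}\lambda=1/4$. Near the origin, the poles to the right of the original contour lie at $\lambda=2\epsilon$ and, for the $\mathbb H$ term, at $\lambda=0$. The pole of $W_{-1}$ at $\lambda=0$ describes the small-$\rho$ region and lies to the left. Besides $e^{3\epsilon\ell}$ and rational functions, the residue at $\lambda=2\epsilon$ contains the factor

$$\frac{\Gamma(1-\epsilon)\,\Gamma(1+2\epsilon)^2\,\Gamma(1+3\epsilon)}{\Gamma(1+\epsilon)^2\,\Gamma(1+4\epsilon)}=1+8\zeta_3\epsilon^3+O(\epsilon^4).$$

On the shifted contour we may set $\epsilon=0$. We define

$$\mathcal R_2=\sigma(-\epsilon)\sigma(2\epsilon)\,r_2(2\epsilon,-\epsilon)+3C_A\sigma(\epsilon)\mathbb H,\qquad p(\lambda)=(1-\lambda^2)\,r_2(\lambda,-\lambda)\big|_{\epsilon=0}.$$

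After coupling renormalization, the coefficient of $a_s^3b^2$ in $\hat{\mathcal A}$ is

$$-\frac{e^{2\epsilon\ell}}{\epsilon^3}\mathcal R_1-\frac{e^{3\epsilon\ell}}{6\epsilon^3}\mathcal R_2-\frac43\zeta_3\,p(0)+\mathcal I[p]+O(\epsilon),\tag{4.8}$$

where the reflection formula for the $\Gamma$-function gives

$$\mathcal I[p]=9\int_{\operatorname{Re}\lambda=1/4}\frac{d\lambda}{2\pi i}\,\frac{\pi^3\cos\pi\lambda}{\sin^3\pi\lambda}\,\frac{p(\lambda)}{\lambda(1-4\lambda^2)(9-4\lambda^2)} .$$

The renormalized result at $\mu=m$ is thus

$$\boxed{\;\mathcal A^{(3)}\big|_{T_F^2}=\frac{16}9T_F^2\Big\{-[\mathcal R_1]_3-\frac16[\mathcal R_2]_3-\frac43\zeta_3\,p(0)+\mathcal I[p]\Big\}.\;}\tag{4.9}$$

The last integral can be done in closed form. For every local operator, $\mathcal O$ is a polynomial. The Dirichlet parameters in (4.4) have a fixed sum, so $p=\sum_kp_k\lambda^k$ is a polynomial with rational coefficients.

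The odd part of $p$ contributes half the residue at $\lambda=0$. For the even part $p_e$, we decompose $p_e/[\lambda(1-4\lambda^2)(9-4\lambda^2)]$ into partial fractions and a polynomial $\sum_kq_k\lambda^k$. A fraction $1/(\lambda-\lambda_0)$ gives $\sum_{j\le-1}(j-\lambda_0)^{-3}$ when the contour is closed to the left. The polynomial is integrated by parts, using $\int\frac{d\lambda}{2\pi i}\,\lambda^j\pi^2/\sin^2\pi\lambda=B_j$ for even $j$, with the Bernoulli numbers $B_j$. Altogether

$$\begin{aligned}\mathcal I[p]={}&\zeta_3\Big[\tfrac{63}8p_e(\tfrac12)-\tfrac78p_e(\tfrac32)-p_0\Big]-\tfrac92p_e(\tfrac12)+\tfrac{55}{54}p_e(\tfrac32)\\&+\tfrac92\sum_kk\,q_kB_{k-1}+\tfrac{20}9p_1+\tfrac12p_3 .\end{aligned}\tag{4.10}$$

Equations (4.4), (4.9) and (4.10) involve only finite sums. They show that, in all three channels, every entry of the $T_F^2C_F$ and $T_F^2C_A$ mixing matrices lies in $\mathbb Q+\mathbb Q\,\zeta_3$.

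As an example, consider the first unpolarized entry that is invisible in forward kinematics. Let $H$ and $H'$ be the gluon GPDs above and below the threshold. Up to the light-quark terms,

$$\int dx\,\Big(x^2-\frac{\xi^2}7\Big)H=A_{gg,Q}(N=4)\int dx\,\Big(x^2-\frac{\xi^2}7\Big)H'+C_{42}\,\xi^2\int dx\,H'.$$

With the expressions in the Appendix we find, at $\mu=m$,

$$\begin{aligned}C_{42}={}&a_s^2T_F\Big[\frac{46}{945}C_A-\frac{368}{4725}C_F\Big]\\&+a_s^3T_F^2\Big[C_A\Big(\frac{509}{240}\zeta_3-\frac{158287}{68040}\Big)+C_F\Big(\frac{827744}{212625}-\frac{203}{90}\zeta_3\Big)\Big]+\dots\end{aligned}\tag{4.11}$$

The omitted three-loop terms are those linear in $T_F$ and those with light-quark loops.

### 4.4 The Forward Limit

For the $\overline{\rm MS}$ mass and $\mu=m$, the relevant terms of the decoupling constant are [18]

$$\zeta_g^2=1+a_s^2T_F\Big(\frac{32}9C_A-\frac{13}3C_F\Big)+a_s^3T_F^2\Big[C_A\Big(\frac{245}{81}-\frac72\zeta_3\Big)+C_F\Big(\frac{412}{81}-7\zeta_3\Big)\Big].$$

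We have made the following comparisons in channel V.

* At two loops, Eq. (4.7) agrees with [3] for $N=2$ and $N=4$.
* At three loops and $N=2$, Eq. (4.9) gives
$$A^{(3)}_{gg,Q}\big|_{T_F^2}=T_F^2\Big[C_A\Big(\frac{21586}{2187}-\frac{3605}{162}\zeta_3\Big)+C_F\Big(\frac{9340}{729}-\frac{889}{81}\zeta_3\Big)\Big],$$
which is the value following from [1].
* At $N=4$, the $C_AT_F^2\zeta_3$ coefficient is $-1711829/25920$, again as in [1]. This and the previous comparison are sensitive to the double-triangle term $\mathsf d$.
* For all $N$, Eq. (A.2) reproduces the $C_FT_F^2\zeta_3$ term of [1], including its polynomials $P_5$ and $P_{16}$. The factor $\binom{2N}N4^{-N}$ and the poles at $N=1/2,3/2$ arise from $p_e(\frac12)$ and $p_e(\frac32)$.

In channel A, the continuation to $N=1$ gives $\mathbb H=4+2-6=0$, $\mathsf v=0$ and $J+c=0$. Thus $\hat{\mathcal A}=1$ to all orders, as expected for the Chern–Simons current. This tests the contact term (3.19).

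### 4.5 Anomalous Dimension

Let $P=\sum_ka_s^{k+1}P^{(k)}$ be the gluon-to-gluon kernel for the evolution of (2.1) in $\ln\mu^2$. The counterterms in (2.5) have no finite term linear in $\ell$. Differentiating the two-loop term and (4.8) at $\ell=0$, with $da_s/d\ln\mu^2=ba_s^2$, gives

$$P^{(1)}\big|_{T_F}=-b\,[\mathcal R_1]_1,\qquad P^{(2)}\big|_{T_F^2}=-b^2\Big(3[\mathcal R_1]_2+\tfrac12[\mathcal R_2]_2\Big).\tag{4.12}$$

For the entry (4.11), the $C_A$ terms cancel and

$$P_{42}=\frac{88}{315}\,C_FT_F\,a_s^2-\frac{628}{525}\,C_FT_F^2\,a_s^3 .$$

In the Gegenbauer basis of [9] this entry is $\gamma^{gg}_{31}=-35P_{42}$. For $SU(3)$ with $n_f$ flavors we get $-\frac{176}{27}n_f\,a_s^2+\frac{628}{45}n_f^2\,a_s^3$. Both numbers agree with [9], where they were obtained from massless correlation functions. This is an independent test of the $\xi$-dependence at three loops.

In channel A at $N=3$, Eq. (4.12) gives $P^{(1)}=T_F(\frac{425}{27}C_A-\frac{25}{108}C_F)$. In channel T at $N=2$ it gives $P^{(1)}=T_F(\frac{47}3C_A-2C_F)$. After the running of the coupling in (2.1) is removed, these agree with the two-loop splitting functions [19].

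## 5 Conclusions

We have extended the $T_F^2$ result of [1] to arbitrary skewness, to all loop orders at the leading power of $T_F$, and to all three leading-twist gluon operators. The gluon-to-gluon threshold matching of GPDs is thereby known completely at two loops. At three loops its $T_F^2$ part is given by finite sums for every spin and every number of total derivatives.

The remaining three-loop color factors, known at $\xi=0$ from [6], have not been calculated here for $\xi\ne0$. A full two-loop VFNS for GPDs also needs the matching kernels that involve quarks.

## Appendix: Results for the Lowest Moments

All expressions refer to channel V. The series $\mathcal R_{1,2}$ are given up to $O(\epsilon^3)$. From (4.10),

$$\mathcal I[1]=6\zeta_3-\tfrac{94}{27},\quad\mathcal I[\lambda^2]=\tfrac76,\quad\mathcal I[\lambda^4]=\tfrac{39}8-\tfrac{63}{16}\zeta_3,\quad\mathcal I[\lambda^6]=\tfrac{189}{16}-\tfrac{315}{32}\zeta_3 .$$

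**The moment $N=2$.** Here $f=1$, $J=6$, $\mathbb H=-\frac{11}3-\frac73\epsilon$ and $\mathsf v=2+4\epsilon$. We find

$$\begin{aligned}\mathcal R_1&=C_A\big(\tfrac{11}3-\tfrac{55}{18}\epsilon+\tfrac{25}6\epsilon^2-\tfrac{1577}{162}\epsilon^3\big)+C_F\big(-\tfrac83+\tfrac{10}9\epsilon+\tfrac{137}{54}\epsilon^2-\tfrac{671}{324}\epsilon^3\big),\\
\mathcal R_2&=C_A\big(-\tfrac{44}3+\tfrac{110}9\epsilon-\tfrac{4105}{108}\epsilon^2+\tfrac{28165}{324}\epsilon^3\big)+C_F\big(\tfrac{16}3+\tfrac43\epsilon-\tfrac{176}{27}\epsilon^2+\tfrac{374}{27}\epsilon^3\big),\\
p\big|_{C_A}&=-\tfrac{11}3-\tfrac{13}9\lambda+\tfrac{45}8\lambda^2+\tfrac{11}9\lambda^3-\tfrac53\lambda^4-\tfrac19\lambda^5 .\end{aligned}\tag{A.1}$$

**The $C_F$ part of $p$ for any forward moment.** With $J=N(N+1)$,

$$p\big|_{C_F}=\frac{4(1-\lambda)(3+2\lambda)(1-\lambda)_{N-1}}{J(J-2)\,(N+1)!}\Big\{(J+2)\big[(1+\lambda)(J+2)+2\lambda(1+2\lambda)\big]+8\lambda(N+1)(N-\lambda)\Big\}.\tag{A.2}$$

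**The entry $C_{42}$.** We apply $\mathcal A$ to $\mathcal O=(t_1+t_2)^2+t_{12}^2/7$, which has $J=6$, and extract the admixture of $t_{12}^2$, which has $J=20$. This amounts to taking

$$f=(\alpha-\beta)^2+\tfrac17(\gamma^2-1).$$

In (4.4) one sets $J=6$ to the right of the averages and $J=20$ to their left. The operator $\mathbb H$ is conformally invariant and drops out. With $S=p+r+q$,

$$\mathbb E(p,r,q)\to\frac{7(p-q)^2+(p+q)(6-2S+p+q)}{7S(S+1)},\qquad\mathsf v=\frac87\Big[(6+4\epsilon)\alpha^2-5(1+\epsilon)\alpha+\frac{1+4\epsilon}3\Big].$$

For $\lambda+\lambda'=\epsilon$, the two averages in $\mathsf d$ are

$$\frac{2(7\epsilon+\epsilon^2-6\lambda\lambda')}{21(4-\epsilon)(5-\epsilon)}\qquad\text{and}\qquad\frac{4(\epsilon+2\epsilon^2-10\lambda\lambda')}{21(3-\epsilon)(4-\epsilon)}.$$

It follows that

$$\begin{aligned}\mathcal R_1&=C_A\big(-\tfrac{23}{315}\epsilon^2-\tfrac{89}{4725}\epsilon^3\big)+C_F\big(-\tfrac{22}{105}\epsilon+\tfrac{184}{1575}\epsilon^2-\tfrac{16867}{94500}\epsilon^3\big),\\
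\mathcal R_2&=C_A\big(\tfrac{46}{105}\epsilon^2-\tfrac{13787}{25200}\epsilon^3\big)+C_F\big(\tfrac{22}{35}\epsilon+\tfrac{677}{1050}\epsilon^2+\tfrac{236699}{63000}\epsilon^3\big),\\
p&=\tfrac{C_A}{5040}\big(368\lambda^2-1092\lambda^3+1213\lambda^4+732\lambda^5-1096\lambda^6-192\lambda^7\big)\\
&\quad+\tfrac{C_F}{630}\big(132\lambda+517\lambda^2-2\lambda^3-1287\lambda^4-52\lambda^5+596\lambda^6+96\lambda^7\big).\end{aligned}\tag{A.3}$$

Inserting (A.3) into (4.6) and (4.9) gives (4.11).
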